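\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[A short proof of the Codazzi-like equation]{A short proof of the
Codazzi-like equation for $C^1$ smooth surfaces in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Hwang, Malchiodi and Yang proved that the $p$-area element of a
$C^1$ smooth graph with prescribed $p$-mean curvature satisfies a
Codazzi-like equation along the characteristic curves. Their proof rests
on a separate regularity theory for such graphs. We give a short proof,
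under the same hypotheses, which starts from the definition of a weak
solution and uses only calculus and classical ODE theory. It shows that
the spacing of the characteristic curves solves a linear Jacobi equation.
From this equation we also recover, under weaker hypotheses, their
results on the local configuration and the size of the singular set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

The singular set of a $C^2$ smooth surface in the Heisenberg group
$\boldsymbol H_1$ consists of isolated points and $C^1$ curves, under a
mild condition on the $p$-mean curvature \cite{CHMY05}. For $C^1$ smooth
surfaces it can be much more complicated. Cheng, Hwang, Malchiodi and Yang
\cite{CHMY12} analyzed this case by means of a second order equation along
the characteristic curves. The purpose of this paper is to give a short,
self-contained proof of that equation.

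Let $\Omega\subset\mathbb R^2$ be a domain. Throughout the paper,
$u\in C^1(\Omega)$, $\vec F=(F_1,F_2)\in C^1(\Omega)$ and
$H\in C^0(\Omega)$. Put
\[
D=|\nabla u+\vec F|,\qquad S=\{D=0\},\qquad
k=\curl\vec F=(F_2)_x-(F_1)_y .
\]
The points of $S$ are called singular. On $\Omega\setminus S$ we have the
continuous unit vector fields
\[
N=(N_1,N_2)=\frac{\nabla u+\vec F}{D},\qquad N^\perp=(N_2,-N_1).
\]
The integral curves of $N^\perp$ are the characteristic curves. We always
assume that $u$ is a weak solution of $\dv N=H$, which means that
\begin{equation}\label{weak}
\int_S|\nabla\varphi|+\int_{\Omega\setminus S}N\cdot\nabla\varphi
+\int_\Omega H\varphi\ge0\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\end{equation}
When $\vec F=(-y,x)$, the functions $D$ and $H$ are the $p$-area element
and the $p$-mean curvature of the graph of $u$ in $\boldsymbol H_1$.

As in \cite{CHY}, $X(h)$ denotes the derivative of a function $h$ along
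the integral curves of a continuous vector field $X$. We write $h'$ for
$N^\perp(h)$, and set
\[
Q=H^2+N(H).
\]
The main theorem of \cite{CHMY12} is the following.

\begin{thmA}
Suppose that $S$ is empty and that $N(H)$ and $k'$ exist and are
continuous in $\Omega$. Then $D'$ and $D''$ exist and are continuous in
$\Omega$, and
\begin{equation}\label{codazzi}
DD''=2\Big(D'-\frac k2\Big)(D'-k)+k'D+\big(H^2+N(H)\big)D^2 .
\end{equation}
\end{thmA}

For smooth data \eqref{codazzi} is a computation. The difficulty is that
$N$ and $D$ are only known to be continuous. The proof in \cite{CHMY12}
handles this by quoting the main results of Cheng, Hwang and Yang
\cite{CHY}. There, uniqueness theorems are proved for the integral curves
of $N$ and of $N^\perp$, and coordinates adapted to both families are
built from two integrating factors. The angle of $N$ is then shown to be
$C^1$ by an indirect argument, which propagates jumps along the
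characteristic curves. Equation \eqref{codazzi} is the equality of the
mixed derivatives of this angle.

We use none of these results. We deduce Theorem A, in a few lines, from
the following linear statement.

\begin{thmAp}
Suppose that $S$ is empty and that $N(H)$ exists and is continuous. Then
$N\in C^1(\Omega)$. Near each point there is a positive continuous
function $J$ such that $J'$, $J''$ and $(DJ)'$ exist, are continuous, and
satisfy
\begin{equation}\label{jacobi}
(DJ)'=kJ,\qquad J''+QJ=0 .
\end{equation}
\end{thmAp}

The function $J$ is the infinitesimal distance between neighboring
characteristic curves. The proof applies a single formula, \eqref{flux}
below, to the three fields $DN^\perp$, $N$ and $HN$. The first field gives
a $C^1$ parametrization of the characteristic curves, and the second gives
their curvature. The third shows that their angle is an explicit $C^1$
function plus a constant of integration. This constant is determined by
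the two end points of the curve, so it is $C^1$ by the implicit function
theorem. This last step replaces the analysis of jumps in \cite{CHY}.

Several ingredients are known. Lemma \ref{flow}(a) is a planar case of
Hartman's theory of forms with a continuous exterior derivative
(\cite{Ha58}, \cite{Ha59}, \cite[Chapter V]{Ha}), and Theorem C of
\cite{CHY} gives equivalent information for $N$ and $DN^\perp$. We prove
it by a change of variable. Step 2 in Section 3 is the calibration
argument of \cite[Theorem A]{CHY}. Galli and Ritor\'e \cite{GR} use
Peano's theorem to obtain coordinates along the characteristic curves of
intrinsic graphs. They derive an equivalent form of \eqref{codazzi} for
area-stationary $C^1$ surfaces, which are ruled by straight lines; see
\cite{GiR} for a Lipschitz version. For smooth surfaces with constant $H$
the equation is solved explicitly in \cite{CL}. Jacobi fields along
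characteristic curves are a standard tool for more regular surfaces
(e.g., \cite{RR}, \cite{Ga}), and the passage between a Riccati equation
and a linear one is classical. We know of no earlier proof of Theorem A
for variable $H$ other than that of \cite{CHY} and \cite{CHMY12}.

The system \eqref{jacobi} also shortens the study of the singular set.
In the remaining theorems we assume:
\begin{itemize}
\item[$(*)$] $N(H)$ exists and is continuous in $\Omega\setminus S$, and
is bounded on $K\setminus S$ for every compact set $K\subset\Omega$.
\end{itemize}
Theorems B, C, D and E below contain Theorems B, C, D and F of
\cite{CHMY12}, respectively. There $N(H)$ and $k'$ are both required to
extend continuously over $S$. We need no assumption on $k'$.

\begin{thmB}
Assume $(*)$. Let $p\in S$ with $k(p)\ne0$. Let
$\Gamma:[0,\bar\rho)\to\Omega$ be continuous, with $\Gamma(0)=p$, and a
characteristic curve with unit-speed parameter $\rho$ on $(0,\bar\rho)$.
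\begin{itemize}
\item[(a)] As $\rho\to0$, $D'(\Gamma(\rho))$ tends to $k(p)$ or to
$k(p)/2$.
\item[(b)] Along $\Gamma$ we have $N^\perp=\partial_\rho$ if $k(p)>0$, and
$N^\perp=-\partial_\rho$ if $k(p)<0$.
\item[(c)] If $k$ has no zero in $\Omega$, then no characteristic curve of
finite length has both end points in $S$.
\end{itemize}
\end{thmB}

The next theorem says that the characteristic curves locally retract the
plane onto $S$. Local path-connectedness is an immediate consequence.

\begin{thmC}
Assume $(*)$, and let $p\in S$ with $k(p)\ne0$. There are a neighborhood
$U$ of $p$, a constant $C$, and a continuous map $\pi:U\to S$ which fixes
$U\cap S$, such that each $q\in U\setminus S$ is joined to $\pi(q)$ by a
characteristic curve of length at most $CD(q)$. Moreover:
\begin{itemize}
\item[(a)] $p$ has arbitrarily small open neighborhoods $V$ such that
$V\cap S$ is path-connected;
\item[(b)] either $p$ is isolated in $S$, or a continuous curve in $S$
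joins $p$ to another point.
\end{itemize}
\end{thmC}

\begin{thmD}
Assume $(*)$, and let $p$ be an isolated point of $S$ with $k(p)\neq0$.
There is $r_0>0$ such that every $q\in\bar B_{r_0}(p)\setminus\{p\}$ is
nonsingular and the characteristic curve through $q$ meets $p$. Along this
curve $N^\perp$ has a limit $\psi(q)$ at $p$, and $\psi$ maps
$\partial B_{r_0}(p)$ homeomorphically onto the unit circle.
\end{thmD}

The last result is proved in \cite{CHMY12} under the further assumption
$H\in C^1$.

\begin{thmE}
Assume $(*)$, and suppose that $k$ has no zero in $\Omega$. Then
$\mathcal H^2(S)=0$.
\end{thmE}

Section 2 contains two lemmas on vector fields. In Section 3 we prove
Theorems A$'$, A and B. Theorems C and D are proved in Section 4, and
Theorem E in Section 5. We do not revisit the other results of
\cite{CHMY12}, such as the regularity of singular curves and the index
theorem.

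\section{Continuous vector fields with continuous divergence}

Divergences are taken in the sense of distributions. The only theorem we
quote beyond calculus and basic ODE theory is Peano's
\cite[Chapter V, Theorem 3.1]{Ha}: \emph{if $\Phi(x,z)$ and $\Phi_z(x,z)$
are continuous, then the problem $z_x=\Phi(x,z)$, $z(0)=z_0$ has a unique
local solution. It is $C^1$ in $(x,z_0)$, and
$\partial z/\partial z_0=\exp\int_0^x\Phi_z(\xi,z(\xi))\,d\xi$.}

\begin{lemma}\label{potential}
Let $X=(X_1,X_2)$ and $g=\dv X$ be continuous on an open rectangle $R$
centered at the origin, with sides parallel to the axes. Put
$G(x,y)=\int_0^yg(x,\eta)\,d\eta$. Then there is $v\in C^1(R)$ such that
$v_y=X_1$ and, along every $C^1$ graph $y=f(x)$ in $R$,
\begin{equation}\label{flux}
\frac{d}{dx}\,v(x,f(x))=G-(X_2-X_1f_x).
\end{equation}
\end{lemma}

\begin{proof}
The continuous form $(G-X_2)\,dx+X_1\,dy$ is closed in the sense of
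distributions, since $G_y=g$. Its mollifications have primitives vanishing
at the origin. These converge locally in $C^1$ to a function $v$ with
$v_x=G-X_2$ and $v_y=X_1$. The chain rule gives \eqref{flux}.
\end{proof}

\begin{lemma}\label{flow}
Let $X$ be a nowhere vanishing continuous vector field on an open subset
of $\mathbb R^2$, with $g=\dv X$ continuous.
\begin{itemize}
\item[(a)] Suppose that $X_1>0$ at the origin. Near the origin, the
integral curves of $X$ are exactly the graphs $y=f(x,t)$, $t$ constant, of
a function $f\in C^1$ with $f(0,t)=t$ and $f_t>0$. In the $C^1$
coordinates $(x,t)$ we have
\begin{equation}\label{liouville}
\partial_x(X_1f_t)=gf_t .
\end{equation}
\item[(b)] If $h$ and $X(h)$ are continuous, then $\dv(hX)=X(h)+hg$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $v$ and $G$ from Lemma \ref{potential}. Since $v_y=X_1>0$, we can
solve $z=v(x,y)$ locally as $y=Y(x,z)$ with $Y\in C^1$. A graph is an
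integral curve exactly when $X_2-X_1f_x=0$. By \eqref{flux}, this says
that $z=v(x,f(x))$ solves
\[
z_x=G(x,Y(x,z)).
\]
The right-hand side has the continuous $z$-derivative $g/X_1$, so Peano's
theorem applies. Let $Z(x,t)$ be the solution with $Z(0,t)=v(0,t)$, and
put $f(x,t)=Y(x,Z(x,t))$. Then $f\in C^1$ and
\[
X_1f_t=Z_t=X_1(0,t)\exp\int_0^x\frac{g}{X_1}\,d\xi .
\]
This gives $f_t>0$ and \eqref{liouville}.

(b) The claim is local and invariant under rigid motions, so we may use
the coordinates of (a). In them $X=X_1\partial_x$ and
$dx\,dy=f_t\,dx\,dt$. For a test function $\varphi$ supported in the
coordinate patch, \eqref{liouville} gives
\[
\iint\big[hX(\varphi)+(X(h)+hg)\varphi\big]\,dx\,dy
=\iint\partial_x(h\varphi X_1f_t)\,dx\,dt=0. \qedhere
\]
\end{proof}

\section{The Jacobi equation: proofs of Theorem A and Theorem B}

Applying \eqref{weak} to $\pm\varphi$, with $\varphi$ supported away from
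$S$, gives $\dv N=H$ in $\Omega\setminus S$. The field
$DN^\perp=(u_y+F_2,-u_x-F_1)$ is continuous in all of $\Omega$ and has
divergence $k$. If $N(H)$ is continuous, Lemma \ref{flow}(b) applies with
$X=N$ and $h=H$. So in $\Omega\setminus S$ we have
\[
\dv(DN^\perp)=k,\qquad \dv N=H,\qquad \dv(HN)=Q .
\]

\begin{proof}[Proof (of Theorem A$'$)]
After a rigid motion we may work in a small rectangle $R$ around the
origin, in which
\[
N^\perp=(\cos\theta,\sin\theta),\qquad N=(-\sin\theta,\cos\theta)
\]
with $\theta$ continuous and $|\theta|<\pi/4$.

\smallskip
\emph{Step 1: the field $DN^\perp$.} By Lemma \ref{flow}(a), the
characteristic curves near the origin are the graphs $y=f(x,t)$ of a $C^1$
function. Fix $a>0$ so small that $f$ is defined, with graphs in $R$, for
$|x|,|t|\le a$. We regard $\theta$, $D$, $H$, $k$ and $Q$ as functions of
$(x,t)$. Then $f_x=\tan\theta$, and $h'=\cos\theta\,\partial_xh$ for any
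function $h$. Define
\[
J=f_t\cos\theta>0 .
\]
Equation \eqref{liouville} reads $\partial_x(DJ)=kf_t$, that is,
$(DJ)'=kJ$.

\smallskip
\emph{Step 2: the field $N$.} Let $v,G$ be given by Lemma \ref{potential}
for $X=N$, so that $G_y=H$. Along any $C^1$ graph $y=w(x)$ we have
$N_2-N_1w_x\le\sqrt{1+w_x^2}$, with equality on characteristic curves.
Hence \eqref{flux} gives
\[
\int_{-a}^a\Big(\sqrt{1+w_x^2}-G(x,w)\Big)dx\ \ge\ v(-a,w(-a))-v(a,w(a)),
\]
with equality for $w=f(\cdot,t)$. So $f(\cdot,t)$ minimizes the left-hand
side among graphs with the same end points. The first variation gives
$\int(\zeta_x\sin\theta-H\zeta)\,dx=0$ for all
$\zeta\in C_0^\infty(-a,a)$. As $H$ is continuous, $\sin\theta$ is $C^1$
in $x$ with derivative $-H$. Thus
\begin{equation}\label{curv}
\theta_x=-\frac H{\cos\theta},\qquad\text{that is,}\qquad\theta'=-H .
\end{equation}

\smallskip
\emph{Step 3: the field $HN$.} Let $\hat v,\hat G$ be given by Lemma
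\ref{potential} for $X=HN$, so that $\hat v_y=-H\sin\theta$ and
$\hat G_y=Q$. On a characteristic curve,
$X_2-X_1f_x=H/\cos\theta=-\theta_x$ by \eqref{curv}. Integrating
\eqref{flux} in $x$ therefore gives
\[
\theta(x,t)=\alpha(t)+\beta(x,t),\qquad
\beta(x,t):=\hat v(x,f(x,t))-\int_0^x\hat G(\xi,f(\xi,t))\,d\xi ,
\]
where $\alpha$ is continuous. The function $\beta$ is $C^1$, and
\begin{equation}\label{beta}
\beta_t=-Hf_t\sin\theta-\int_0^xQf_t\,d\xi .
\end{equation}
Integrating $f_x=\tan\theta$ from $0$ to $a$, we see that
$\alpha=\alpha(t)$ solves the equation
\[
\int_0^a\tan\big(\alpha+\beta(x,t)\big)\,dx=f(a,t)-t .
\]
Both sides are $C^1$ in $(\alpha,t)$ near the graph of $\alpha(t)$, and
the $\alpha$-derivative of the left-hand side is at least $a$. By the
implicit function theorem, the continuous solution $\alpha(t)$ is $C^1$.
Hence $\theta\in C^1$, and so $N\in C^1$.

\smallskip
\emph{Step 4: the equation for $J$.} We may now differentiate
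$f=t+\int_0^x\tan\theta\,d\xi$ in $t$, which gives
$\partial_xf_t=\theta_t/\cos^2\theta$. By \eqref{curv} and \eqref{beta},
\[
J'=\cos\theta\,\partial_x(f_t\cos\theta)=\theta_t+Hf_t\sin\theta
=\alpha_t-\int_0^xQf_t\,d\xi .
\]
So $J'$ is continuous, and $J''=-Qf_t\cos\theta=-QJ$.
\end{proof}

\begin{proof}[Proof (of Theorem A)]
Since $D=(DJ)/J$, Theorem A$'$ shows that $D'$ exists and is continuous,
with
\begin{equation}\label{Dprime}
D'=k-\lambda D,\qquad \lambda:=J'/J .
\end{equation}
Also $\lambda'=-Q-\lambda^2$. As $k'$ is continuous, $D''$ exists and is
continuous, and $D''=k'-\lambda D'+(Q+\lambda^2)D$. Multiplying by $D$ and
substituting $\lambda D=k-D'$, we get
\[
DD''=(k-D')(k-2D')+k'D+QD^2 .
\]
This is \eqref{codazzi}.
\end{proof}

The first equation in \eqref{jacobi} determines $J$ along a characteristic
curve up to a constant factor. Consequently, if $s$ is arc length in the
direction of $N^\perp$, the positive function
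$J=D^{-1}\exp\int(k/D)\,ds$ satisfies \eqref{jacobi} and \eqref{Dprime}
along the whole curve. No assumption on $k'$ is needed for this.

\begin{proof}[Proof (of Theorem B)]
Put $s=\pm\rho$, with the sign chosen so that $N^\perp=d/ds$. By $(*)$,
$Q$ is bounded near $s=0$, and
$|(\log(J^2+J'^2))'|\le1+|Q|$. So $J^2+J'^2$ is bounded above and away
from zero. Then $J'$ and $J''$ are bounded, and $(J,J')$ has a limit
$(J_0,J_1)\ne(0,0)$ as $s\to0$. Since $D\to0$, we obtain
\begin{equation}\label{DJ}
D(s)J(s)=\int_0^skJ .
\end{equation}
The left-hand side is positive, so $s$ has the sign of $k(p)$. This is
(b).

If $J_0\ne0$, then \eqref{Dprime} gives $D'\to k(p)$. If $J_0=0$, then
$J\sim J_1s$ and $\lambda\sim1/s$, while $D\sim k(p)s/2$ by \eqref{DJ}.
In this case \eqref{Dprime} gives $D'\to k(p)/2$. This is (a).

On a curve as in (c), $DJ$ would be strictly monotone and would tend to
$0$ at both ends, which is impossible.
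\end{proof}

\section{Local configuration of the singular set}

We use the following form of Sturm's comparison theorem.

\begin{lemma}\label{sturm}
Let $m>0$, and let $J\in C^2[0,\ell]$ be positive with $J''\le m^2J$. Then
\[
J(s)\ge J(\ell)\,\frac{\sinh ms}{\sinh m\ell}\quad(0\le s\le\ell),
\qquad\frac{J'(0)}{J(0)}\ge-m\coth m\ell .
\]
\end{lemma}

\begin{proof}
The function $J'\sinh ms-mJ\cosh ms$ is negative at $s=0$ and
nonincreasing. Hence $J/\sinh ms$ is decreasing, and
$J'(\ell)/J(\ell)\le m\coth m\ell$. Apply the last inequality to
$J(\ell-s)$.
\end{proof}

For the rest of the paper we assume $(*)$, fix $p\in S$ with $k(p)\ne0$,
and write $B_r=B_r(p)$. Replacing $(u,\vec F,H)$ by $(-u,-\vec F,-H)$
changes the signs of $N$ and $k$ but preserves $D$, $Q$ and \eqref{weak}.
So we may assume $k(p)>0$. Choose positive numbers $k_0$ and $m$, and then
$\delta\in(0,1/m]$, such that $\bar B_{2\delta}\subset\Omega$ and
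\[
k\ge k_0,\quad |H|\le m\quad\text{on }\bar B_{2\delta},\qquad
|Q|\le m^2\quad\text{on }\bar B_{2\delta}\setminus S .
\]

\begin{lemma}\label{length}
There is a constant $C$ with the following property. If a characteristic
arc in $B_{2\delta}$, oriented by $N^\perp$, has length $\ell\le\delta$
and ends at $q$, then $\ell\le CD(q)$.
\end{lemma}

\begin{proof}
Parametrize the arc by $[0,\ell]$. By \eqref{jacobi} and Lemma
\ref{sturm},
\[
D(q)\ge\frac1{J(\ell)}\int_0^\ell kJ
\ge\frac{k_0}m\tanh\frac{m\ell}2
\ge\frac{k_0\ell}{m\delta}\tanh\frac{m\delta}2 .
\]
The last step uses the concavity of $\tanh$ on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof (of Theorem C)]
Let $U=\{q\in B_\delta:CD(q)<\delta\}$. For $q\in U\setminus S$, let
$q_s$, $0\le s<\ell(q)$, be the maximal integral curve of the $C^1$ field
$-N^\perp$ in $\Omega\setminus S$ that starts at $q$. It cannot leave
$B_{2\delta}$ while $s\le\delta$. So Lemma \ref{length} gives
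$\ell(q)\le CD(q)<\delta$. As $s\to\ell(q)$, the curve converges to a
point $\pi(q)\in B_{2\delta}$, which is singular by maximality. For
$q\in U\cap S$ put $\pi(q)=q$.

Applying Lemma \ref{length} to the part of the curve beyond $q_s$, we get
\begin{equation}\label{tail}
|\pi(q)-q_s|\le CD(q_s),\qquad0\le s<\ell(q).
\end{equation}
With $s=0$, this shows that $\pi$ is continuous at the points of
$U\cap S$. Now let $z\in U\setminus S$ and $s<\ell(z)$. For $q$ near $z$
the point $q_s$ is defined, and $q_s\to z_s$ as $q\to z$. By \eqref{tail},
\[
\limsup_{q\to z}|\pi(q)-\pi(z)|\le2CD(z_s).
\]
The right-hand side tends to $0$ as $s\to\ell(z)$. Hence $\pi$ is
continuous.

Let $W\subset U$ be an open neighborhood of $p$. If $z\in W\cap S$ and
$q\in S$ is close to $z$, then $\pi$ maps the segment $[z,q]$ to a path in
$W\cap S$ from $z$ to $q$. So the path component of $p$ in $W\cap S$ is
relatively open. It therefore equals $V\cap S$ for some open $V\subset W$.
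This proves (a), and (b) follows.
\end{proof}

\begin{proof}[Proof (of Theorem D)]
Take $\delta$ so small that $\bar B_{2\delta}\cap S=\{p\}$, and choose
$r_0$ with $\bar B_{r_0}\subset U$. Then $\pi\equiv p$, so every
$q\in U\setminus\{p\}$ is joined to $p$ by a characteristic curve of
length $\ell=\ell(q)<\delta$. By \eqref{curv}, the unit tangent $N^\perp$
is $m$-Lipschitz along this curve. Hence the limit $\psi(q)$ exists. Since
$(q-p)/\ell$ is the mean value of the unit tangent,
\begin{equation}\label{chord}
\Big|\frac{q-p}{\ell}-N^\perp(q)\Big|\le\frac{m\ell}2,\qquad
\Big|\frac{q-p}{\ell}-\psi(q)\Big|\le\frac{m\ell}2 .
\end{equation}
As $m\ell\le1$, the first inequality gives
\begin{equation}\label{transv}
N^\perp(q)\cdot(q-p)\ge\ell/2\ge|q-p|/2 .
\end{equation}
So for $0<\rho\le r_0$, sliding along the characteristic curves defines a
$C^1$ diffeomorphism $P_\rho:\partial B_{r_0}\to\partial B_\rho$. Put
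$\psi_\rho=(P_\rho-p)/\rho$, a diffeomorphism onto the unit circle. Apply
the second inequality of \eqref{chord} at $P_\rho(q)$, where
$\ell\le C\max_{\partial B_\rho}D$. It shows that $\psi_\rho\to\psi$
uniformly as $\rho\to0$. Therefore $\psi$ is continuous and onto.

It remains to prove that $\psi$ is injective. Let $q(\tau)$ parametrize
$\partial B_{r_0}$ by arc length, and consider
$N\cdot\frac d{d\tau}P_\rho(q(\tau))$ as $\rho$ varies. In the coordinates
of Section 3 we have $N\cdot(dx,dy)=J\,dt$, and $t$ is constant on each
characteristic curve. So this quantity is a constant multiple of $J$ along
the curve through $q(\tau)$. At $\rho=r_0$ its absolute value is at least
$1/2$, by \eqref{transv}. Measure arc length $s$ from $p$, so that
$s\ge\rho$ at $P_\rho(q)$. Lemma \ref{sturm}, applied on
$[\varepsilon,\ell]$ with $\varepsilon\to0$, gives
\[
\Big|\frac d{d\tau}\psi_\rho(q(\tau))\Big|
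\ge\frac1{2\rho}\,\frac{\sinh m\rho}{\sinh m\delta}
\ge\frac m{2\sinh m\delta}.
\]
Thus the maps $\psi_\rho^{-1}$ have a common Lipschitz constant, and the
limit $\psi$ is injective. A continuous bijection between circles is a
homeomorphism.
\end{proof}

\section{Size of the singular set}

\begin{proof}[Proof (of Theorem E)]
With the notation of Section 4, it suffices to show that $S\cap B_\delta$
has measure zero. Let $q\in B_\delta\setminus S$. The characteristic curve
that leaves $q$ in the direction $N^\perp$ stays in $B_{2\delta}$ up to
length $\delta$. By Theorem B(b) it cannot end at a singular point there.
So Lemma \ref{sturm} applies with $\ell=\delta$, and \eqref{Dprime} gives
\begin{equation}\label{upper}
D'\le k+mD\coth m\delta\le C_1\qquad\text{on }B_\delta\setminus S
\end{equation}
for some constant $C_1$.

Choose a smooth nondecreasing function $\eta$, equal to $0$ on
$(-\infty,1]$ and to $1$ on $[2,\infty)$, and denote its derivative by
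$\dot\eta$. The function $h=\eta(D/\varepsilon)$ vanishes near $S$. By
Lemma \ref{flow}(b),
\[
\dv(hDN^\perp)=hk+\frac D\varepsilon\,
\dot\eta\Big(\frac D\varepsilon\Big)D'\qquad\text{in }B_\delta ,
\]
where the last term is understood to be $0$ on $S$. Subtract this from
$\dv(DN^\perp)=k$, which holds across $S$, and test with
$0\le\varphi\in C_0^\infty(B_\delta)$. We obtain
\[
k_0\int_S\varphi\le\int(1-h)k\varphi
=-\int(1-h)DN^\perp\cdot\nabla\varphi
+\int\frac D\varepsilon\,\dot\eta\Big(\frac D\varepsilon\Big)D'\varphi .
\]
The first term on the right is $O(\varepsilon)$, because
$(1-h)D\le2\varepsilon$. By \eqref{upper}, the second is at most a
constant times the area of $B_\delta\cap\{0<D\le2\varepsilon\}$. This area
tends to $0$ with $\varepsilon$. Hence $\int_S\varphi=0$ for every such
$\varphi$, and the proof is complete.
\end{proof}

\begin{thebibliography}{CHMY12}

\bibitem[CHMY05]{CHMY05}
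J.-H. Cheng, J.-F. Hwang, A. Malchiodi and P. Yang,
\emph{Minimal surfaces in pseudohermitian geometry},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 129--177.

\bibitem[CHMY12]{CHMY12}
J.-H. Cheng, J.-F. Hwang, A. Malchiodi and P. Yang,
\emph{A Codazzi-like equation and the singular set for $C^1$ smooth
surfaces in the Heisenberg group},
J. Reine Angew. Math. \textbf{671} (2012), 131--198; arXiv:1006.4455.

\bibitem[CHY]{CHY}
J.-H. Cheng, J.-F. Hwang and P. Yang,
\emph{Regularity of $C^1$ smooth surfaces with prescribed $p$-mean
curvature in the Heisenberg group},
Math. Ann. \textbf{344} (2009), 1--35; arXiv:0709.1776.

\bibitem[CL]{CL}
H.-L. Chiu and H.-F. Liu,
\emph{A characterization of constant $p$-mean curvature surfaces in the
Heisenberg group $H_1$}, arXiv:2101.11780.

\bibitem[Ga]{Ga}
M. Galli,
\emph{First and second variation formulae for the sub-Riemannian area in
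three-dimensional pseudo-hermitian manifolds}, arXiv:1109.6213.

\bibitem[GR]{GR}
M. Galli and M. Ritor\'e,
\emph{Area-stationary and stable surfaces of class $C^1$ in the
sub-Riemannian Heisenberg group $\mathbb H^1$}, arXiv:1410.3619.

\bibitem[GiR]{GiR}
G. Giovannardi and M. Ritor\'e,
\emph{The Bernstein problem for $(X,Y)$-Lipschitz surfaces in
three-dimensional sub-Finsler Heisenberg groups}, arXiv:2105.02179.

\bibitem[Ha58]{Ha58}
P. Hartman,
\emph{On integrating factors and on conformal mappings},
Trans. Amer. Math. Soc. \textbf{87} (1958), 387--406.

\bibitem[Ha59]{Ha59}
P. Hartman,
\emph{On exterior derivatives and solutions of ordinary differential
equations}, Trans. Amer. Math. Soc. \textbf{91} (1959), 277--293.

\bibitem[Ha]{Ha}
P. Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem[RR]{RR}
M. Ritor\'e and C. Rosales,
\emph{Area-stationary surfaces in the Heisenberg group $\mathbb H^1$},
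arXiv:math/0512547.

\end{thebibliography}

\end{document}
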